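\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sV}{\mathsf V}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bQ}{\mathbf Q}
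\newcommand{\bY}{\mathbf Y}
\newcommand{\bb}{\mathbf b}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[From nonlinear Fokker--Planck to Euler beyond shocks]{Global hydrodynamic limit from nonlinear Fokker--Planck to isentropic Euler equations with shocks and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the one-dimensional kinetic Fokker--Planck equation with porous medium diffusion and local alignment are shown to converge, globally in time and for arbitrary data of finite mass and energy, to entropy solutions of the isentropic Euler equations. The convergence is strong along subsequences, shocks and vacuum are allowed, and every exponent $\gamma\in(1,3)$ is covered. Kinetic solutions are also constructed, so the limit is unconditional. The main estimate shows that the dissipation of the kinetic entropy controls the oscillations of the macroscopic state at the scale of the local mean free path, uniformly up to vacuum. This bounds the production of the weak entropies and makes compensated compactness applicable.
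\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\e\to0$ in the kinetic equation
\begin{equation}\label{FP}
\pa_tf+v\pa_xf=\frac1\e\,\pa_v\big(\pa_vL(f)+(v-u_f)f\big),\qquad L(s)=\frac{m-1}{2m}s^m,\quad m>1,
\end{equation}
where $x,v\in\R$. The density and the velocity are given by
\[
\rho_f=\int_\R f\,dv,\qquad \rho_fu_f=\int_\R vf\,dv,
\]
with $u_f=0$ at vacuum. Multiplying $f$ by a constant produces any other positive coefficient in $L$. The formal limit is the isentropic Euler system
\begin{equation}\label{Euler}
\begin{cases}
\pa_t\rho+\pa_x(\rho u)=0,\\
\pa_t(\rho u)+\pa_x\big(\rho u^2+P(\rho)\big)=0,
\end{cases}
\qquad P(\rho)=\kappa_m\rho^\gamma,\quad \gamma=\frac{3m-1}{m+1}\in(1,3).
\end{equation}
Smooth solutions of \eqref{Euler} generally break down in finite time. Our aim is to justify the limit for all times.

Carrillo and Koo \cite{CK26} derived the barotropic Euler equations from \eqref{FP} in any dimension and for a wide class of diffusion laws. Their theorem assumes that kinetic solutions exist, and it holds while the Euler solution is classical. The second restriction comes from the relative entropy method. It is shared by the results for linear Fokker--Planck operators \cite{BV05,KMT15,ST26} and for scalar BGK models \cite{BV05,KS24}. Existence for \eqref{FP} with $u_f$ replaced by $0$ was proved by Bouin, Dolbeault and Mellet \cite{BDM26}.

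Less is known once shocks are present. For the Boltzmann equation, the limit has been justified near prescribed wave patterns with weak shocks \cite{Yu05,HWWY13,CKK26}. For large data the available tool is compensated compactness \cite{DiP83,LPT94,LPS96}, which needs control of an infinite family of entropies. The closest kinetic results are those of Berthelin and Bouchut for one-dimensional BGK systems: \cite{BB02a} uses kinetic invariant domains, and \cite{BB02b} treats a system with a single kinetic entropy. See also Serre \cite{Ser00} and Tzavaras \cite{Tza99} for relaxation systems. Chen and Perepelitsa \cite{CP10}, building on LeFloch and Westdickenberg \cite{LW07}, proved the inviscid limit of the Navier--Stokes equations in the finite-energy class. We know of no large-data result beyond shocks for a Fokker--Planck operator. For \eqref{FP} no invariant domain is available, the only uniform bound on the collision term is the $H$-theorem, and the mean free path degenerates at vacuum.

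Theorem \ref{thm:main} states that any family of weak solutions of \eqref{FP} with bounded initial mass and energy converges strongly, along a subsequence, to a local Maxwellian. Its moments solve \eqref{Euler} for all times and satisfy the local energy inequality. No smallness, regularity, lower bound on the density or preparation of the data is required. Together with the existence result of Proposition \ref{prop:ex}, this derives a global entropy solution from \eqref{FP} for every Euler datum of finite mass and energy.

The central estimate is Proposition \ref{prop:osc}. It plays the role of the gradient bounds in \cite{Tza99,CP10}, with differences over one mean free path in place of derivatives. We prove it by applying an interaction identity, in the spirit of \cite{Bon87,GP13,JLT22}, to every level set of $f$. The level set description of the entropy is the extension map of \cite{KS24,CK26}. We then glue together tangent planes of a fluid entropy, one for each mean free path cell. As in the relative entropy method \cite{Daf79}, the resulting errors are quadratic, and the oscillation estimate bounds them. The reduction of the Young measure is quoted from \cite{CP10}.

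Section \ref{sec:set} introduces the weak solutions and the entropies, and Section \ref{sec:M} compares $f$ with its Maxwellian. Sections \ref{sec:osc} and \ref{sec:prod} control the oscillations and the entropy production. The main results are stated and proved in Section \ref{sec:main}. Appendix \ref{app} constructs the kinetic solutions.

\medskip
\textbf{Notations.} We write $a\ls b$ if $a\le Cb$ with $C$ depending only on $m$, and $a\simeq b$ if also $b\ls a$. Points of $(0,\infty)\times\R$ are denoted by $z=(t,x)$. The operators $\nabla$ and $\dive$ act on $z$, and $\sT=\pa_t+v\pa_x$. For a convolution kernel $k$ on $\R$ we put $k_\ell=\ell^{-1}k(\cdot/\ell)$. We fix $\chi\in C_c^\infty(-3,3)$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$, and a nonnegative $\varrho\in C_c^\infty(0,1)$ of integral one.

\section{Kinetic and fluid entropies}\label{sec:set}

Set
\[
\lambda=\frac1{m-1},\qquad n=2\lambda+3,\qquad \theta=\frac{\gamma-1}2=\frac1{n-2},
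\]
\[
\psi(s)=\tfrac12s^{m-1},\qquad \Psi(s)=\tfrac1{2m}s^m,\qquad \Gamma(s)=\int_0^s\sqrt r\,\psi'(r)\,dr,\qquad H(f)=\tfrac12v^2f+\Psi(f).
\]
Note that $L'(s)=s\psi'(s)$. The collision flux $J$ and the dissipation $D$ are defined by
\[
j=\pa_v\Gamma(f)+(v-u_f)\sqrt f,\qquad J=\sqrt f\,j,\qquad D=\int j^2\,dv.
\]

\begin{definition}\label{def:sol}
Let $f_0\ge0$ with $f_0+H(f_0)\in L^1(\R^2)$. A function $f\ge0$ with $\pa_v\Gamma(f)\in L^2_{\rm loc}$ is a \emph{weak solution} of \eqref{FP} if the following conditions hold.
\begin{enumerate}
\item For a.e.\ $t>0$, $\iint f(t)\,dxdv\le\iint f_0\,dxdv$ and
\[
\iint H(f(t))\,dxdv+\frac1\e\int_0^t\!\!\int D\,dxds\le\iint H(f_0)\,dxdv.
\]
\item $\e\sT f=\pa_vJ$ and $f|_{t=0}=f_0$ in the sense of distributions.
\item If $\vartheta\in C_c([0,\infty))$, $B''=\vartheta\psi'$ and $B(0)=B'(0)=0$, then, in distributions for $t>0$,
\[
\e\sT B(f)=\pa_v\big(B'(f)J\big)-\vartheta(f)\,\pa_v\Gamma(f)\,j .
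\]
\end{enumerate}
\end{definition}

Condition (3) is the chain rule. The next statement is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:ex}
If $0\le f_0\in L^\infty(\R^2)$ and $(1+v^2)f_0\in L^1(\R^2)$, then \eqref{FP} has a weak solution for every $\e>0$.
\end{proposition}

A \emph{state} is a pair $W=(u,c)\in\R\times[0,\infty)$. We use the norm $|W|=|u|+|c|$ and put
\[
h_W(v)=\tfrac12\big(c^2-(v-u)^2\big),\qquad M_W=(2h_W)_+^\lambda,\qquad \chi_W(v)=\chi\Big(\frac{v-u}c\Big).
\]
The Maxwellian $M_W$ has velocity $u$, density $\rho=c^{n-2}\int_{-1}^1(1-s^2)^\lambda ds$ and pressure
\[
P(\rho)=\int(v-u)^2M_W\,dv=\rho c^2/n.
\]
This defines $\kappa_m$. In particular $c^n\simeq\rho^\gamma$. We denote by $W(z)$ the state with the same density and velocity as $f(z,\cdot)$.

Let $\langle\cdot\rangle$ be the average over $s\in(-1,1)$ with weight $(1-s^2)^\lambda$, and let $\xi=u+cs/\sqrt\theta$. The weak entropy pairs of \eqref{Euler} are \cite{LPT94}
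\[
\eta_S=\rho\langle S(\xi)\rangle,\qquad q_S=\rho\big\langle(u+\theta(\xi-u))S(\xi)\big\rangle .
\]
The choice $S=v^2/2$ gives the energy pair
\[
\eta^*=\tfrac12\rho u^2+\frac{P}{\gamma-1},\qquad q^*=u(\eta^*+P),\qquad (\eta^*,q^*)=\int(1,v)H(M_W)\,dv.
\]
The gradient of $\eta_S$ in the variables $(\rho,\rho u)$, applied to $(1,v)$, is the affine function
\begin{equation}\label{Lambda}
\Lambda_W(v)=\big\langle S(\xi)+(v-u+\theta(\xi-u))S'(\xi)\big\rangle .
\end{equation}
The relation defining an entropy flux can therefore be written as
\begin{equation}\label{pair}
\pa_W(\eta_S,q_S)=\int(1,v)\,\Lambda_W\,\pa_WM_W\,dv .
\end{equation}
We have $\Lambda_W=S$ if $S$ is affine, and $\Lambda_W=S+h_W$ if $S=v^2/2$.

We use the following compactness theorem of Chen and Perepelitsa \cite[Sections 5--7]{CP10}. See also \cite[Theorem 2.2]{CHLWW} for a version with other pressure laws.

\begin{theorem}\label{thm:CP}
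Let $1<\gamma<3$, and let $W^k$ be a sequence of measurable states on $(0,\infty)\times\R$. Suppose that $(\rho^k)^{\gamma+1}+\rho^k|u^k|^3$ is bounded in $L^1_{\rm loc}([0,\infty)\times\R)$, and that $\dive(\eta_S,q_S)(W^k)$ is precompact in $H^{-1}_{\rm loc}((0,\infty)\times\R)$ for every $S\in C_c^2(\R)$. Then a subsequence of $(\rho^k,\rho^ku^k)$ converges almost everywhere.
\end{theorem}

\section{Distance to the associated Maxwellian}\label{sec:M}

Fix a point $z$ where $f$ has finite mass, energy and dissipation. Write $W=W(z)$, $M=M_W$ and
\[
I=f^{1/(2\lambda)},\qquad I_W=M^{1/(2\lambda)},
\]
so that $\psi(f)=I^2/2$ and $f^m=I^2f=I^{n-1}$. The relative entropy density satisfies
\begin{equation}\label{relent}
\mathcal H:=\Psi(f)-\Psi(M)-h_W(f-M)\simeq\max(f,M)^{m-2}(f-M)^2+(h_W)_-f .
\end{equation}
The generalized Log-Sobolev inequality (\cite[Theorem 17]{CJMTU01}, \cite{DD02}) states that
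\begin{equation}\label{LSI}
0\le\int H(f)\,dv-\eta^*(W)=\int\mathcal H\,dv\le\tfrac12D .
\end{equation}
Let $\mathcal Z_r=\{I>r\}\triangle\{I_W>r\}$. Since $\Psi(f)-h_Wf=\lambda\int_0^I(r^2-2h_W)r^{2\lambda-1}dr$, we also have
\begin{equation}\label{layer}
\int\mathcal H\,dv=\lambda\int_0^\infty\!\!\int_{\mathcal Z_r}|r^2-2h_W|\,dv\;r^{2\lambda-1}dr .
\end{equation}

We call $z$ \emph{good} if $D\le c^n$, and \emph{bad} otherwise. The set of \emph{exceptional velocities} is $\cV=\{|v-u|>2c\}$ at a good point and $\cV=\R$ at a bad point.

\begin{lemma}\label{lem:point}
We have $\int J\,dv=0$, $\|J\|_{L^1_v}\le\sqrt{\rho D}$, and:
\begin{enumerate}
\item[(a)] $\int_\cV\big[((v-u)^2+c^2+I^2)f+M^m\big]dv\ls D$;
\item[(b)] at good points $I\le C_0c$, where $C_0=C_0(m)\ge1$;
\item[(c)] $c^2\|f-M\|_{L^1_v}\ls\sqrt{c^nD}$;
\item[(d)] $\int_{\R\setminus\cV}(\psi(f)-h_W)^2f\,dv\ls c^2D$.
\end{enumerate}
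\end{lemma}

\begin{proof}
The first two claims follow from $J=\pa_vL(f)+(v-u)f=\sqrt f j$.

For $|v-u|>2c$ we have $M=0$ and $(h_W)_-\ge\frac38(v-u)^2$, so the integrand in (a) is $\ls\mathcal H$. As $f^m\ls M^m+\mathcal H$, the other velocities contribute $\ls c^n+D$. This proves (a).

At a good point, (a) gives $\int(v-u)^2f\ls c^n$. Hence $\sup L(f)\le\sqrt\rho\,\|\pa_v\Gamma(f)\|_2\ls\sqrt{\rho c^n}\simeq c^{n-1}$, which is (b).

Since $f$ and $M$ have the same mass,
\[
\|f-M\|_1^2=4\Big(\int(M-f)_+\Big)^2\ls D\int_{\{M>0\}}M^{2-m}\,dv\simeq c^{n-4}D .
\]
Here $M^{2-m}=(2h_W)^{\lambda-1}$ is integrable. This is (c).

Finally, outside $\cV$ we have $\max(f,M)^{m-1}+|h_W|\ls c^2$ and
\[
|\psi(f)-h_W|\ls\max(f,M)^{m-2}|f-M|+(h_W)_- .
\]
So the integrand in (d) is $\ls c^2\mathcal H$.
\end{proof}

\section{Control of oscillations}\label{sec:osc}

In Sections \ref{sec:osc} and \ref{sec:prod}, $f$ is a weak solution with $\e=1$, and $E=\iint H(f_0)$. Thus $\int D\,dz\le E$ and $\int c^n\,dx\ls E$. For two states put
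\[
d(W,W')=\min\Big\{1,\frac{|W-W'|}{\max(c,c')}\Big\},
\]
with $d=0$ if $c=c'=0$. In one collision time, a gas in the state $W$ explores a parallelogram of slope $u$ and width comparable to $c$. For $A\ge1$ we therefore define
\[
\kappa^A_W(s,y)=c^{-1}\one_{\{|s|\le1,\ |y-us|\le Ac\}},\qquad
\omega_A(z)^2=\int\kappa^A_{W(z)}(z'-z)\,d\big(W(z),W(z')\big)^2dz',
\]
with $\kappa_W^A=0$ if $c=0$.

\begin{proposition}\label{prop:osc}
For every $A\ge1$, $\displaystyle\int c^n\omega_A^2\,dz\le C_{m,A}\,E$.
\end{proposition}

\subsection{Decomposition into level sets}

Fix a smooth function $\beta$ with $\beta=0$ on $[0,1]$, $\beta'>0$ on $(1,2)$ and $\beta=1$ on $[2,\infty)$. For $\ell>0$ let
\[
g_\ell=\beta(I/\ell),\qquad g^0_\ell=\beta(I_W/\ell),\qquad \one_\ell=\one_{\{\ell<I<2\ell\}},\qquad d\mu=\ell^{n-2}d\ell,
\]
\[
\sD_\ell=\ell^{1-n}\int j^2\one_\ell\,dv,\qquad \sV_\ell=\ell^{1-n}\int(v-u)^2f\,\one_\ell\,dv .
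\]
Then $\int\sD_\ell\,d\mu=D\log2$. Definition \ref{def:sol}(3) gives
\begin{equation}\label{geq}
\sT g_\ell=\pa_vA_\ell+\Sigma_\ell,\qquad \|A_\ell\|_{L^2_v}^2\ls\ell^2\sD_\ell,\qquad
|\Sigma_\ell|\ls\ell^{1-n}\big(j^2+|v-u|\sqrt f\,|j|\big)\one_\ell .
\end{equation}
For a function $h$ of $v$ we use the norm
\[
N_\ell(h)=\sup_w\frac1\ell\int_{|v-w|\le\ell}|h|\,dv\ls\min\big\{\|h\|_\infty,\ \ell^{-1}\|h\|_1,\ \ell^{-1/2}\|h\|_2\big\}.
\]

Fix a time. For two positions $x,y$ write $\Delta g=g(y,\cdot)-g(x,\cdot)$, $\bar c=\max(c(x),c(y))$ and $d=d(W(x),W(y))$. Let $\sigma=\min(1,\lambda)$, and let $\phi$ be the probability density proportional to $|x|^{\sigma-1}(1+|x|)^{-\sigma-3}$. This choice gives $\phi_\ell\le(\bar c/\ell)^\sigma\phi_{\bar c}$ for $\ell\le\bar c$. As $\sigma<2\lambda$, it follows that
\begin{equation}\label{kernel}
\int_0^{\bar c}\phi_\ell\,\bar c^{\,3}\ell^{-2}\,d\mu\ls\bar c^{\,n}\phi_{\bar c}.
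\end{equation}
We compare the macroscopic oscillation
\[
\cO(t)=\iint\bar c^{\,n}\phi_{\bar c}(x-y)\,d^2\,dxdy\le2\int c^n\,dx
\]
with the kinetic quantity $\cE(t)=\iiint\phi_\ell(x-y)\,\cE_\ell(x,y)\,dxdy\,d\mu$, where
\[
\cE_\ell=\|\Delta g_\ell\|_2^2+\|(g_\ell-g^0_\ell)(x)\|_2^2+\sD_\ell(x)
+\sV_\ell(x)\Big[N_\ell(\Delta g_\ell)^2+N_\ell\big((g_\ell-g^0_\ell)(x)\big)^2\Big].
\]

\begin{lemma}\label{lem:upper}
$\cE\ls\cO+\int D\,dx$.
\end{lemma}

\begin{proof}
For $0\le b\le a$ we have $\int|\beta(a/\ell)-\beta(b/\ell)|^2d\mu\ls a^{2\lambda}(a-b)^2$, as one sees by separating $b\le a/2$ from $b>a/2$. With \eqref{relent} and \eqref{LSI}, this gives
\begin{equation}\label{gg0}
\int\|g_\ell-g^0_\ell\|_2^2\,d\mu\ls D .
\end{equation}
The derivative $\pa_Wg_\ell^0$ is $O(c/\ell^2)$, and it is supported on a set of measure $O(\ell^2/c)$. Also $\|g_\ell^0\|_1\le2c$, and $g_\ell^0=0$ for $\ell\ge c$. Therefore
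\begin{equation}\label{g0}
\|\Delta g^0_\ell\|_2^2+\bar c\,\ell^{-2}\|\Delta g^0_\ell\|_1^2\ls\bar c^{\,3}\ell^{-2}d^2\,\one_{\{\ell<\bar c\}} .
\end{equation}
By \eqref{kernel}, these estimates bound the first three terms of $\cE_\ell$.

To treat $\sV_\ell$, let $L_\ell$ be the primitive, vanishing at $0$, of $L'(s)\one_{\{\ell<s^{1/(2\lambda)}<2\ell\}}$. Using $(v-u)\sqrt f=j-\pa_v\Gamma(f)$ and integrating by parts,
\[
\int(v-u)^2f\one_\ell\,dv=\int(v-u)\sqrt f\,j\one_\ell\,dv+\int L_\ell(f)\,dv .
\]
By Young's inequality and Lemma \ref{lem:point}(b),
\[
\sV_\ell\ls\sD_\ell+|\{I>\ell\}|\le\sD_\ell+|\{I>\ell\}\cap\cV|+4c\,\one_{\{\ell\le C_0c\}} .
\]
The first two terms on the right have $\mu$-integral $\ls D$, and the norms $N_\ell$ in $\cE_\ell$ are bounded. We may thus replace $\sV_\ell(x)$ by $c(x)$. For $\ell\ge c(x)/8$ we have $c(x)N_\ell(h)^2\ls\|h\|_2^2$, which leads to the terms already treated.

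It remains to consider $\ell<c(x)/8$. If $r\le c/2$, then $|r^2-2h_W|$ is at least $c/2$ times the distance of $v$ to the two points $u\pm\sqrt{c^2-r^2}$. So the inner integral in \eqref{layer} is $\gtrsim c|\mathcal Z_r|^2$. Since $\|g_\ell-g^0_\ell\|_1\le\int|\mathcal Z_{\ell s}|\beta'(s)ds$, we obtain at every point
\begin{equation}\label{thin}
\int_0^{c/4}c\,N_\ell(g_\ell-g^0_\ell)^2\,d\mu\ls\int_0^{c/2}c\,|\mathcal Z_r|^2r^{2\lambda-1}dr\ls D .
\end{equation}
This bounds the last term of $\cE_\ell$. If $d>1/2$, then $c(x)N_\ell(\Delta g_\ell)^2\ls\bar c^{\,3}\ell^{-2}d^2$, and \eqref{kernel} applies. If $d\le1/2$, then $c(y)\simeq c(x)$ and $\ell<c(y)/4$. We then use the triangle inequality, \eqref{thin} at $x$ and at $y$, and \eqref{g0}.
\end{proof}

Conversely, $\cO$ is controlled by velocity averages. Let $G(v)=e^{-v^2}$, and denote the scalar product of $L^2_v$ by $(\cdot,\cdot)$.

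\begin{lemma}\label{lem:lower}
$\displaystyle\cO\ls\iiint\phi_\ell(x-y)\,(G_\ell*\Delta g_\ell,\Delta g_\ell)\,dxdy\,d\mu+\int D\,dx$.
\end{lemma}

\begin{proof}
The form $(G_\ell*h,h)$ is bounded and positive definite on $L^2$, and $\phi_\ell\simeq\phi_{\bar c}$ for $\ell\in(\bar c/2,\bar c)$. By \eqref{gg0}, it suffices to prove
\[
\bar c^{\,n}d^2\ls\int_{\bar c/2}^{\bar c}(G_\ell*\Delta g_\ell^0,\Delta g^0_\ell)\,d\mu .
\]
By symmetry, translation and scaling, we may take the two states to be $W=(0,1)$ and $W'=(u',c')$ with $c'\le1$. The right-hand side is continuous in $W'$ and positive for $W'\ne W$. It stays away from zero as $|u'|\to\infty$, because the two profiles separate. At $W$, the derivatives $\pa_ug^0_\ell$ and $\pa_cg^0_\ell$ are nonzero and are respectively odd and even in $v$. They are thus linearly independent, and the right-hand side is $\gtrsim|W-W'|^2$ near $W$.
\end{proof}

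\subsection{An interaction identity}

\begin{lemma}\label{lem:space}
$\int_0^\infty(\cO+\cE)\,dt\ls E$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$, and set
\[
K(v)=e^{-v^2}-e^{-v^2/\delta^2},\qquad \alpha(v)=\frac{K(v)}v,\qquad k(x)=\operatorname{sgn}(x)\int_{|x|}^\infty\phi .
\]
Then $\alpha$ is an odd Schwartz function, $k$ is odd, $k'=\delta_0-\phi$ with $\delta_0$ the Dirac mass, and both $k$ and $k^2/\phi$ are integrable. Define
\[
\Phi_\ell(x,\cdot)=\int k_\ell(x-y)\,\alpha_\ell*g_\ell(y,\cdot)\,dy,\qquad \mathcal I_\ell(t)=\iint g_\ell\Phi_\ell\,dxdv .
\]
The quadratic form $\mathcal I_\ell$ is symmetric, and $\int|\mathcal I_\ell|\,d\mu\le C_\delta\iint f^m\le C_\delta E$. We have
\[
(v-w)\,k_\ell'(x-y)\,\alpha_\ell(v-w)=(\delta_0-\phi_\ell)(x-y)\,K_\ell(v-w).
\]
Hence \eqref{geq} yields, after symmetrizing the transport term,
\begin{equation}\label{inter}
\frac{d\mathcal I_\ell}{dt}=\frac12\iint\phi_\ell(x-y)\,(K_\ell*\Delta g_\ell,\Delta g_\ell)\,dxdy+2\iint(\Sigma_\ell\Phi_\ell-A_\ell\pa_v\Phi_\ell)\,dxdv .
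\end{equation}
This is justified by mollifying in $x$: on bounded time intervals $g_\ell$ is bounded, $(1+|v|)g_\ell$ and $\Sigma_\ell$ are integrable, and $A_\ell\in L^2$.

Since $\int k=0$, we may replace $g_\ell(y,\cdot)$ by $\Delta g_\ell$ in $\Phi_\ell$. The Cauchy--Schwarz inequality gives, at each $x$,
\[
\ell^2\|\pa_v\Phi_\ell\|_2^2\le C_\delta\int\phi_\ell\|\Delta g_\ell\|_2^2\,dy,\qquad
\|\Phi_\ell\|_\infty^2\le C_\delta\min\Big\{1,\int\phi_\ell N_\ell(\Delta g_\ell)^2dy\Big\}.
\]
As $\|\Sigma_\ell\|_1\ls\sD_\ell+\sqrt{\sD_\ell\sV_\ell}$, Young's inequality shows that
\[
\int|\Sigma_\ell\Phi_\ell-A_\ell\pa_v\Phi_\ell|\,dv\le C_\delta\sD_\ell+\delta\int\phi_\ell\,\cE_\ell\,dy .
\]
Moreover $(K_\ell*h,h)\ge(G_\ell*h,h)-2\delta\|h\|_2^2$. We integrate \eqref{inter} in $t$ and $\mu$, and use Lemmas \ref{lem:lower} and \ref{lem:upper}:
\[
\int_0^T\cO\,dt\le C_\delta E+C\delta\int_0^T\cO\,dt .
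\]
Here $C$ depends only on $m$, and the left-hand side is finite. Choose $\delta$ small and let $T\to\infty$. Lemma \ref{lem:upper} then bounds $\cE$.
\end{proof}

\subsection{Oscillations in time}

We first choose three moments that identify a state locally. Let $\chi_1\ge0$ be smooth with $\{\chi_1>0\}=\{2<|v|<3\}$, and let $X=(\chi,v\chi,\chi_1)$. Put $\mathsf b(W)=\int X\,\beta(I_W)\,dv$ and $W_*=(0,2)$.

We claim that $\mathsf b(W_k)\to\mathsf b(W_*)$ implies $W_k\to W_*$. The first component of $\mathsf b(W_*)$ is positive and the third is zero. If $W_k$ were unbounded, a subsequence of the profiles $\beta(I_{W_k})$ would converge in $L^1(-3,3)$ to the indicator of $\emptyset$, of $\R$ or of a half-line. None of these is possible. A finite limit point has a profile that is positive exactly on an interval, which must lie in $[-2,2]$. For such states the first two components of $\mathsf b$ are $(\mathsf m(c),u\,\mathsf m(c))$, with $\mathsf m'(c)>0$ for $c>1$. This proves the claim.

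Consequently, there is a ball $\cB\subset\R^3$ centered at $\mathsf b(W_*)$ such that $\mathsf b^{-1}(3\cB)\subset\{|W-W_*|\le1\}$ and $\mathsf b$ is bi-Lipschitz on $\mathsf b^{-1}(3\cB)$. Take $\Omega_0\in C_c^\infty(2\cB)$ equal to $1$ on $\cB$, and set $\Omega(b)=\Omega_0(b)(1,b)$. Then
\begin{equation}\label{Omega}
|\Omega(\mathsf b(W))-\Omega(\mathsf b(W'))|\gtrsim d(W,W')\qquad\text{whenever }\mathsf b(W)\in\cB .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
For $w\in\R$ and $\ell>0$ let $b[h]=\int X_\ell(v-w)h(v)\,dv$, and
\[
b^0(z)=b[g^0_\ell(z)]=\mathsf b\Big(\frac{u-w}\ell,\frac c\ell\Big),\qquad \bar b(t,x)=\int\varrho_\ell(x-y)\,b[g_\ell(t,y)]\,dy .
\]
In this proof, $L^p$ refers to the measure $dz\,dw\,d\mu$. We have $\int|b[h]|^pdw\ls\|h\|_p^p$ for $p=1,2$, $|b[h]|\ls N_\ell(h)$, and $\varrho_\ell+\ell|\varrho_\ell'|\ls\phi_\ell$. Lemma \ref{lem:space} gives
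\begin{equation}\label{bx}
\|\bar b-b^0\|_{L^2}^2+\|\ell\,\pa_x\bar b\|_{L^2}^2\ls E .
\end{equation}
We claim that
\begin{equation}\label{bt}
|(\pa_t+w\pa_x)\Omega(\bar b)|\le h_1+h_2,\qquad \|h_1\|_{L^1}+\|h_2\|_{L^2}^2\ls E .
\end{equation}
By \eqref{geq},
\[
(\pa_t+w\pa_x)\bar b=-\int\varrho_\ell'(x-y)\,b[(v-w)\Delta g_\ell]\,dy+\int\varrho_\ell(x-y)\,b[\pa_vA_\ell+\Sigma_\ell](y)\,dy .
\]
The first integral and the term with $A_\ell$ go into $h_2$. The part $\ell^{1-n}j^2\one_\ell$ of the bound for $\Sigma_\ell$ goes into $h_1$. The remaining part, $\ell^{1-n}|v-u|\sqrt f|j|\one_\ell$, matters only when $\bar b(t,x)\in2\cB$.

If $b^0(t,y)\in3\cB$, then $|v-u(y)|\le4\ell$ on the support of $X_\ell(\cdot-w)$. The remaining part is then $\ls\ell^{(1-n)/2}|j|\one_\ell$, and it goes into $h_2$. For the other $y$ with $|x-y|\le\ell$, we have
\[
1\ls|\bar b(t,x)-b^0(t,y)|^2\ls N_\ell\big((g_\ell-g_\ell^0)(y)\big)^2+\int\phi_\ell(y-y')\,N_\ell\big(g_\ell(y')-g_\ell(y)\big)^2dy' .
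\]
We bound the remaining part by $\ell^{1-n}(j^2+(v-u)^2f)\one_\ell$ and multiply the second summand by this right-hand side. By the definition of $\cE$, the result goes into $h_1$. This proves \eqref{bt}.

Since $\Omega$ is bounded, \eqref{bx} and \eqref{bt} imply, for $|s|\le1$ and $|y|\le A'$,
\[
\big\|\Omega(b^0)\big(z+(s,ws+\ell y)\big)-\Omega(b^0)(z)\big\|_{L^2}^2\le C_{A'}E,
\]
where both points are restricted to $t>0$. For fixed $z$, the set of $(w,\ell)$ with $b^0(z)\in\cB$ has $dw\,d\mu$-measure $\simeq c^n$. On this set $\ell\simeq c$ and $|w-u|\ls c$. We restrict to it, apply \eqref{Omega}, and integrate in $(s,y)$ with $A'$ a large multiple of $A$. This gives the proposition.
\end{proof}

\section{Control of entropy production}\label{sec:prod}

We write $W=W(z)$ and $W'=W(z')$. Two states are \emph{near}, written $W\sim W'$, if $c,c'>0$ and $d(W,W')\le1/2$. Then $c/2\le c'\le2c$ and $|W-W'|\le\min(c,c')$. If $A$ is large enough in terms of the implicit constants, then
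\begin{equation}\label{compare}
c'\kappa^1_{W'}\le c\,\kappa^A_W\qquad\text{when } c'+|u'-u|\ls c .
\end{equation}
We use this finitely many times, and fix $A=A(m)$ accordingly. We write $\omega=\omega_A$ and note that $\omega\ls1$.

We also use the following packing estimate, valid for all $z,v,r$ and $p\ge1$:
\begin{equation}\label{pack}
\int\kappa^1_{W'}(z'-z)\,\one_{\{|v-u'|\le3c',\ c'\le r\}}\,(c')^p\,dz'\ls r^p .
\end{equation}
Indeed, the points with $\ell<c'\le2\ell$ that contribute satisfy $|x'-x-v(t'-t)|\le8\ell$, and one sums over dyadic $\ell$.

The interaction of $z$ with states that are not near $W$ is measured by
\[
F(z,z')=\kappa^1_{W'}(z'-z)\Big((c')^n+(c')^2\int_{|v-u'|\le3c'}f(z,v)\,dv\Big)\one_{\{W'\not\sim W\}} .
\]

\begin{lemma}\label{lem:e}
The function $e=c^n\omega^2+D+\int F(\cdot,z')\,dz'$ satisfies $\int e\,dz\ls E$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:osc}, only $F$ has to be considered. The term $(c')^n$, and the velocities with $I(z,v)\le c'$, contribute $\ls(c')^n\omega(z')^2$ after integration in $z$. By \eqref{pack}, the velocities in $\cV$ with $I>c'$ contribute $\ls\int_\cV I^2f\ls D$ after integration in $z'$. If some $v\notin\cV$ satisfies $I>c'$ and $|v-u'|\le3c'$, then $c'\le C_0c$ and $|u-u'|\ls c$. By \eqref{compare}, such velocities contribute
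\[
\ls\kappa^1_{W'}(c')^3c^{n-3}\one_{\{W'\not\sim W\}}\ls\kappa_W^A\,c^n\,d(W,W')^2 .\qedhere
\]
\end{proof}

\subsection{Gluing of correctors}

For a vector $\bb=(b_0,b_1)$ and a function $a(z)$, put
\[
|\bb|_W=|b_0|+|b_1-ub_0|/c,\qquad \|\nabla a\|_W=|(\pa_t+u\pa_x)a|+c|\pa_xa| .
\]
Then $|\nabla a\cdot\bb|\le\|\nabla a\|_W|\bb|_W$, and near states give equivalent norms.

A \emph{corrector of weight $\pi$}, where $0\le\pi(W)\ls1$, is a family $(\varphi_W(v),\bb_W)$ indexed by the states with $c>0$, such that $\varphi_W$ is supported in $|v-u|\le3c$ and
\begin{gather}
|\varphi_W|+c|\pa_v\varphi_W|\ls\pi c^2,\qquad |\bb_W|_W\ls\pi c^n,\label{size}\\
|\pa_W\varphi_W|+c|\pa_v\pa_W\varphi_W|\ls\pi c,\qquad \pa_W\bb_W=\int(1,v)\,\varphi_W\,\pa_WM_W\,dv .\label{compat}
\end{gather}
For a fixed state $W'$, the field
\[
\bC_{W'}(z)=\bb_{W'}+\int(1,v)\,\varphi_{W'}\big(f(z,v)-M_{W'}\big)\,dv
\]
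has divergence $-\int\pa_v\varphi_{W'}J\,dv$.

To glue these fields, let $\varrho_W(s,y)=\varrho(s)\varrho_c(y-us)$. Fix a smooth function $\iota$ on $[0,\infty)$ with $\iota(N)=1/N$ for $N\ge1/2$, and define
\[
N(z,W')=\int\varrho_{W''}(z''-z)\one_{\{W''\sim W'\}}\,dz'',\qquad \zeta(z,z')=\varrho_{W'}(z'-z)\,\iota\big(N(z,W')\big),
\]
with $\zeta=0$ if $c'=0$. The function $\zeta$ is smooth in $z$, and $|\zeta|+\|\nabla\zeta\|_{W'}\ls\kappa^1_{W'}(z'-z)$. Set
\begin{equation}\label{glue}
\bB(z)=\int\zeta\,\bC_{W'}(z)\,dz',\qquad \Pi(z)=\int\Big(\nabla\zeta\cdot\bC_{W'}(z)-\zeta\int\pa_v\varphi_{W'}J\,dv\Big)dz' .
\end{equation}
The superscripts ``near'' and ``far'' denote the parts of these integrals over $W'\sim W$ and $W'\not\sim W$. At vacuum the near parts vanish, and we put $\bC_W=0$ and $\varphi_W=0$.

\begin{lemma}\label{lem:glue}
Let $F_\pi=\int\pi(W')F(z,z')\,dz'$ and $\pi^*=\sup_{W'\sim W}\pi(W')$.
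\begin{enumerate}
\item[(a)] Under \eqref{size}, we have $|\zeta\bC_{W'}|_{W'}\ls\pi(W')F(z,z')$ for $W'\not\sim W$, and
\[
|\Pi^\far|\ls F_\pi+\sqrt{F_\pi D},\qquad |\bB^\near|_W\ls\pi^*c^n,\qquad |\Pi^\near|\ls\pi^*\big(c^n+\sqrt{c^nD}\big).
\]
\item[(b)] If \eqref{compat} also holds at the states near $W$, then
\[
|\bB^\near-\bC_W|_W+\Big|\Pi^\near+\int\pa_v\varphi_WJ\,dv\Big|\ls\pi^*\big(c^n\omega^2+\omega\sqrt{c^nD}\big)\ls\pi^*e .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All the bounds follow directly from \eqref{size}, except for the far collision term. This term is $\ls\int p(v)|J|\,dv$, where
\[
p(v)=\int_{W'\not\sim W}\pi(W')\,\kappa^1_{W'}\,c'\,\one_{\{|v-u'|\le3c'\}}\,dz' .
\]
Write $p^2$ as a double integral, and apply \eqref{pack} to the point with the smaller value of $c$. This gives $\int p^2f\,dv\ls F_\pi$, and the Cauchy--Schwarz inequality concludes.

(b) Fix the point $z_0$, with state $W$, and the sets $\mathcal N=\{z':W'\sim W\}$ and $\mathcal N_0=\{z':d(W,W')\le1/8\}$. We first show that, at $z=z_0$,
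\begin{equation}\label{unity}
\Big|\int_{\mathcal N}\zeta\,dz'-1\Big|+\Big\|\int_{\mathcal N}\nabla\zeta\,dz'\Big\|_W\ls\omega^2 .
\end{equation}
The left-hand side is bounded, so we may assume that $\omega$ is small. By \eqref{compare}, the set $\mathcal N\setminus\mathcal N_0$ contributes $O(\omega^2)$. Let $N_0(z)=\int_{\mathcal N_0}\varrho_{W''}(z''-z)\,dz''$. Any two states coming from $\mathcal N_0$ are near each other. Hence, for $z'\in\mathcal N_0$, the difference $N(z,W')-N_0(z)$ is an integral over points outside $\mathcal N_0$. This difference and its gradient are $O(\omega^2)$ at $z_0$. So $\int_{\mathcal N}\zeta\,dz'$ agrees with $N_0\,\iota(N_0)$ up to $O(\omega^2)$, in value and in gradient.

On $\mathcal N_0$ we have $|\varrho_{W''}-\varrho_W|\ls d(W,W'')\kappa_W^A$. Also $\int\varrho_W(z''-z_0)\,dz''=1$, since $\varrho_W$ is supported in $s>0$. Thus $N_0(z_0)=1+O(\omega)$, and $N_0\,\iota(N_0)=1$ near $z_0$. This proves \eqref{unity}.

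By \eqref{compat}, $\pa_{W'}\bC_{W'}=\int(1,v)\,\pa_{W'}\varphi_{W'}\,(f-M_{W'})\,dv$. We integrate this along the segment from $W$ to $W'\sim W$, which consists of states near $W$. With $d=d(W,W')$, Lemma \ref{lem:point}(c) gives
\[
|\bC_{W'}-\bC_W|_W\ls\pi^*c^2d\,\big(\|f-M_W\|_1+\rho d\big)\ls\pi^*\big(d\sqrt{c^nD}+c^nd^2\big).
\]
Moreover $|\bC_W|_W\ls\pi^*c^n$ and $\int|\pa_v\varphi_{W'}-\pa_v\varphi_W||J|\,dv\ls\pi^*d\sqrt{c^nD}$. Insert these bounds and \eqref{unity} into \eqref{glue}, and use $\int\kappa^A_W\,d\,dz'\ls\omega$.
\end{proof}

In our applications $(1+|W|)\pi(W)$ is bounded. Part (a) and Lemma \ref{lem:e} then show that the integrands in \eqref{glue} are integrable in $(z,z')$ on bounded time intervals. By Fubini's theorem, $\dive\bB=\Pi$.

\subsection{Weak entropies}

Let $\mathcal S$ be the set of $S\in C^1(\R)$ such that $S''$ is bounded and compactly supported.

\begin{proposition}\label{prop:prod}
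For every $S\in\mathcal S$ there is a vector field $\bQ_S$ such that
\[
|\dive\bQ_S|\ls\|S''\|_\infty\,e,\qquad |\bQ_S-(\eta_S,q_S)(W)|\le C_S\Big(e+\Big(D\int(f+H(f))\,dv\Big)^{1/2}\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $|S''|\le\one_{[-2R,2R]}$ for some $R\ge1$. Define
\[
\varphi^S_W=\chi_W(\Lambda_W-S),\qquad \bb^S_W=(\eta_S,q_S)(W)-\int(1,v)\,S\,M_W\,dv .
\]
These expressions vanish if $S$ is affine. They involve $S$ only on $|v-u|\le C_1c$, where $C_1=\max(3,\theta^{-1/2})$. Subtract from $S$ its tangent at $u$, and use \eqref{Lambda} and \eqref{pair}. This shows that they form a corrector of weight
\[
\pi_S(W)=\frac1c\int_{|v-u|\le C_1c}|S''|\,dv\ls\min\Big\{1,\frac R{|W|}\Big\}.
\]
Let $\bB_S$ and $\Pi_S$ be given by \eqref{glue}, and set
\[
\bQ_S=\int(1,v)\,Sf\,dv+\bB_S .
\]
By Lemma \ref{lem:glue} and $\int J=0$, we have $\dive\bQ_S=\mathcal L_S+O(e)$, where
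\begin{equation}\label{LS}
\mathcal L_S=-\int\pa_v(S+\varphi^S_W)\,J\,dv=-\int\pa_v\big[(1-\chi_W)(S-\Lambda_W)\big]J\,dv .
\end{equation}
The last derivative is supported in $\cV$ and is $\ls\min(|v-u|,R)$. Hence $|\mathcal L_S|\ls D$.

Lemma \ref{lem:glue} also gives $|\bB_S-\bC_W|\ls Re$. Finally,
\[
\int(1,v)Sf\,dv+\bC_W-(\eta_S,q_S)=\Big(0,\ \pa_v\Lambda_W\!\int(v-u)^2(f-M_W)\,dv\Big)+\int(1,v)(1-\chi_W)(S-\Lambda_W)f\,dv .
\]
Here $|\pa_v\Lambda_W|\le\|S'\|_\infty$, and $|S-\Lambda_W|\ls R|v-u|$ for $|v-u|\ge2c$. Lemma \ref{lem:point}(a),(c) and the Cauchy--Schwarz inequality give the second estimate.
\end{proof}

\subsection{The sign of the energy production}

We cannot pass to the limit in the kinetic energy flux, because we do not know that $|v|^3f$ is equi-integrable. We truncate at a velocity $R\in\{2,4,8,\dots\}$ instead, and show that the errors are summable over $R$. Let $\Theta(v)=\chi(2v/R)$, and define $S_R$ by $S_R''=\Theta$ and $S_R(0)=S_R'(0)=0$.

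\begin{proposition}\label{prop:sign}
There are vector fields $\bY_R$ and functions $a_R\ge0$ such that
\[
|\bY_R|\le C_R\,e,\qquad \dive(\bQ_{S_R}+\bY_R)\le C\big(a_R+\sqrt{a_RD}\big),\qquad \sum_R\int a_R\,dz\ls E,
\]
where $C$ depends only on $m$.
\end{proposition}

\begin{proof}
Write $S=S_R$.

\emph{Step 1: a truncated internal energy.} Let $\vartheta(f)=\chi(I/(2C_0R))$. Let $\Psi_R$ be the function $B$ of Definition \ref{def:sol}(3), and $\psi_R=\Psi_R'$. Then $0\le\psi_R(f)\ls\min(I^2,R^2)$, and $\Psi_R(f)=\Psi(f)$ where $I\le4C_0R$. The field $\bY^0=\int(1,v)\Theta\Psi_R(f)\,dv$ satisfies
\begin{equation}\label{Y0}
\dive\bY^0=-\int\Theta\vartheta\,\pa_v\Gamma(f)\,j-\int\Theta'\psi_RJ\le\int\big[\Theta\vartheta\,(v-u)-\Theta'\psi_R\big]J .
\end{equation}
For $c\le8R$ put
\[
\varphi^Y_W=-\chi_W\Theta h_W,\qquad \bb^Y_W=-\int(1,v)\,\Theta\,\Psi(M_W)\,dv,
\]
and set both to zero for $c>8R$. They satisfy \eqref{size} with weight $\one_{\{|W|\le34R\}}$, and they satisfy \eqref{compat} for $c<8R$. Since $S=v^2/2$ on $[-R,R]$,
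\begin{equation}\label{cancel}
\varphi^S_W+\varphi^Y_W=0,\quad \bb^S_W+\bb^Y_W=0\qquad\text{if }|W|\le R/C_1 .
\end{equation}
Let $\bB_Y$ and $\Pi_Y$ be given by \eqref{glue}.

\emph{Step 2: a cutoff at high density.} We call a state
\begin{itemize}
\item \emph{low} if $|W|\le R/(2C_1)$;
\item \emph{dense} if $c\ge4R$ and $|u|\le100C_1c$;
\item \emph{fast} if $|u|>100C_1\max(c,4R)$;
\item \emph{intermediate} otherwise, in which case $c<4R$ and $|W|\simeq R$.
\end{itemize}
Let $\cA_1$ consist of the states near a dense state, and $\cA_2$ of the states near a state of $\cA_1$. On $\cA_2$ we have $c\ge R$ and $|u|\ls c$. Define
\[
Z(z)=\int\varrho_{(0,R)}(z'-z)\one_{\{W'\notin\cA_1\}}\,dz'\in[0,1],\qquad \bY_R=Z\,(\bY^0+\bB_Y).
\]
Put $Z_+=Z+\|\nabla Z\|_{(0,R)}$ and $Z_-=1-Z+\|\nabla Z\|_{(0,R)}$. Both are bounded. By \eqref{compare},
\begin{equation}\label{Z}
Z_+\ls\frac cR\,\omega^2\ \text{ if $W$ is dense},\qquad \int_{W\notin\cA_2}R^nZ_-\,dz\ls\int_{c\ge R}\Big(\frac Rc\Big)^{n-1}c^n\omega^2\,dz .
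\end{equation}
For the second bound, note that only points with $W'\in\cA_1$ contribute to $Z_-$, and these states are not near $W$.

Set $\pi_R(W)=\min(|W|/R,R/|W|)$ and
\[
\tau_R=R^2\int_\cV f\,\one_{\{|v-u|+I\ge R/2\}}\,dv,\qquad a_R=\pi_R(W)\,e+F_{\pi_R}+\tau_R+R^nZ_-\one_{\{W\notin\cA_2\}} .
\]
We have $\sum_R\pi_R\ls1$, and $\sum_R\tau_R\ls D$ by Lemma \ref{lem:point}(a). With \eqref{Z}, this gives $\sum_R\int a_R\ls E$. We call a term \emph{admissible} if it is bounded above by $C(a_R+\sqrt{a_RD})$.

\emph{Step 3: far terms.} Let $G_R=\int_{|W'|\le34R}F\,dz'$. We claim that $Z_-G_R\ls a_R$. By \eqref{pack},
\[
G_R\ls R^n+R^2\int_{|v|\le102R}f\,dv .
\]
Suppose that $W\notin\cA_2$. If some $v\notin\cV$ has $|v|\le102R$, then $c<4R$, since $W$ is not dense; so $I\ls R$. It follows that $G_R\ls R^n+\tau_R$. If $W\in\cA_2$ and $z$ is bad, then $G_R\ls R^2c^{n-2}\le(R/c)^2D$. If $W\in\cA_2$ and $z$ is good, then $f\ls c^{n-3}$ and \eqref{compare} give $G_R\ls(R/c)^2c^n\omega^2$. This proves the claim.

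Freeze the value $Z=Z(z)$. By \eqref{cancel}, the family $(\varphi^S+Z\varphi^Y,\bb^S+Z\bb^Y)$ has weight $\pi_R+(1-Z)\one_{\{|W|\le R\}}$. By Lemma \ref{lem:glue}(a) and the claim, $\Pi_S^\far+Z\Pi_Y^\far$ is admissible. So is $|\nabla Z\cdot\bB_Y^\far|\ls Z_-G_R$. It remains to treat
\begin{equation}\label{rest}
-\int S'J\,dv+Z\dive\bY^0+\Pi_S^\near+Z\Pi_Y^\near+\nabla Z\cdot(\bY^0+\bB_Y^\near).
\end{equation}

\emph{Step 4: low and intermediate states.} Here $c<4R$, so Lemma \ref{lem:glue}(b) applies to both correctors. The first four terms of \eqref{rest} add up to $\mathcal L_S+Z\mathcal L_Y$ plus an error, where
\[
\mathcal L_Y=\dive\bY^0-\int\pa_v\varphi^Y_WJ\,dv.
\]
The error is $\ls\pi_Re$ for intermediate states, and $\ls\pi_Re+Z_-(R^n+\sqrt{R^nD})$ for low states. It is therefore admissible. Next,
\[
\bY^0+\bC^Y_W=\int(1,v)\,\Theta\,\big[\Psi_R(f)-\Psi(M_W)-\chi_Wh_W(f-M_W)\big]dv .
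\]
The bracket equals $\mathcal H$ outside $\cV$. By \eqref{LSI} and Lemmas \ref{lem:point}(a) and \ref{lem:glue}(b),
\begin{equation}\label{Ysmall}
|\bY^0+\bB_Y^\near|_{(0,R)}\ls e .
\end{equation}

For an intermediate state $\pi_R\simeq1$, so $e$ is admissible. As $|\mathcal L_S|\ls D$, only $\mathcal L_Y$ remains. By \eqref{Y0},
\[
\mathcal L_Y\le\int\big[\Theta(\vartheta-\chi_W)(v-u)+\Theta'(\chi_Wh_W-\psi_R)+\chi_W'\Theta h_W\big]J\,dv .
\]
On $\cV$ the bracket is $O(|v-u|+c+I)$. Outside $\cV$ it equals $\Theta'(h_W-\psi(f))$. Lemma \ref{lem:point}(a),(d) gives $\mathcal L_Y\le CD$.

For a low state, the left-hand side of \eqref{Ysmall} is also $\ls R^2\rho\ls R^n$, and $|\mathcal L_S|\ls\sqrt{R^nD}$. So the last term of \eqref{rest} and $(1-Z)\mathcal L_S$ are admissible. By \eqref{cancel}, \eqref{Y0} and $\int J=0$,
\[
\mathcal L_S+\mathcal L_Y\le\int\big[\Theta\vartheta\,(v-u)-\Theta'\psi_R-S'+u\big]J\,dv .
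\]
The bracket is $O(R)$, and it vanishes unless $|v|>R$ or $I>4C_0R$. These velocities are counted in $\tau_R$. Hence $\mathcal L_S+\mathcal L_Y\le C\sqrt{\tau_RD}$.

\emph{Step 5: dense and fast states.} The near error for $S$ is $\ls\pi_Re$. The derivative in \eqref{LS} is $O(R)$ and is supported in $\cV\cap\{|v-u|\ge R\}$. For a fast state this holds because $S$ is affine on $|v-u|\le|u|/2$. So $|\mathcal L_S|\ls\sqrt{\tau_RD}$.

Let $\Xi=R|W|\int_{|v|\le2R}f\,dv$. Then $|\bY^0|_{(0,R)}\ls\Xi$. In the equality in \eqref{Y0} we insert $j=\pa_v\Gamma(f)+(v-u)\sqrt f$, drop the square and integrate by parts:
\[
\dive\bY^0\le\int\pa_v\big(\Theta\,(v-u)\big)\,(f\psi_R-\Psi_R)\,dv-\int\Theta'\psi_RJ\,dv\le C\big(\Xi+\sqrt{\Xi D}\big).
\]
For a fast state, $\bB_Y^\near$ and $\Pi_Y^\near$ vanish. The velocities $|v|\le2R$ lie in $\cV$ and satisfy $|v-u|\simeq|W|$, so $\Xi\ls\pi_RD$.

For a dense state, $\bB_Y^\near$ and $\Pi_Y^\near$ vanish unless $|W|\ls R$. By Lemma \ref{lem:glue}(a), they are $O(R^n)$ in the norm $|\cdot|_{(0,R)}$ and $O(R^n+\sqrt{R^nD})$, respectively. It thus suffices to show that $Z_+(R^n+\Xi)\ls(R/c)e$. At a bad point, $R^n+\Xi\ls Rc^{n-1}\le(R/c)D$. At a good point, $R^n+\Xi\ls R^2c^{n-2}$, and \eqref{Z} applies.

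Hence \eqref{rest} is admissible in every case. The bound $|\bY_R|\le C_Re$ follows from \eqref{Ysmall}, the estimates of Step 5 and Lemma \ref{lem:glue}(a).
\end{proof}

\section{Main results: global hydrodynamic limit}\label{sec:main}

\subsection{Statement of main results}

Local spaces in this section refer to $[0,\infty)\times\R$, unless stated otherwise.

\begin{theorem}\label{thm:main}
Let $m>1$ and $\gamma=(3m-1)/(m+1)$. For $\e\in(0,1]$, let $f^\e$ be weak solutions of \eqref{FP} whose initial data satisfy
\[
\iint\big(f_0^\e+H(f_0^\e)\big)\,dxdv\le E_0,\qquad \int(1,v)f_0^\e\,dv\to(\rho_0,\rho_0u_0)\quad\text{in }\mathcal D'(\R).
\]
Then every sequence $\e\to0$ has a subsequence, and there is a state $W(t,x)$ with density $\rho$ and velocity $u$, such that the following hold.
\begin{enumerate}
\item (Strong convergence) $\rho^\e\to\rho$ in $L^\gamma_{\rm loc}$, $\sqrt{\rho^\e}u^\e\to\sqrt\rho\,u$ in $L^2_{\rm loc}$, and
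\[
\int\Big((1+v^2)|f^\e-M_W|+|f^\e-M_W|^m\Big)dv\to0\quad\text{in }L^1_{\rm loc}.
\]
\item (Euler equations) The pair $(\rho,u)$ solves \eqref{Euler} in distributions on $[0,\infty)\times\R$ with data $(\rho_0,\rho_0u_0)$, and $\rho^{\gamma+1}+\rho|u|^3\in L^1_{\rm loc}$.
\item (Energy inequality) We have
\[
\pa_t\eta^*(W)+\pa_xq^*(W)\le0\quad\text{in }\mathcal D'((0,\infty)\times\R),
\]
and $\int\eta^*(W(t,x))\,dx\le\limsup_{\e\to0}\iint H(f_0^\e)\,dxdv$ for a.e.\ $t$.
\item (Finite entropy production) For every $S\in\mathcal S$, $\pa_t\eta_S(W)+\pa_xq_S(W)$ is a measure on $(0,\infty)\times\R$ of total variation at most $C_mE_0\|S''\|_\infty$.
\end{enumerate}
\end{theorem}

Properties (2) and (3) say that the limit is a finite-energy entropy solution in the sense of \cite{CP10}, with vacuum at infinity. The next statement follows at once from Theorem \ref{thm:main} and Proposition \ref{prop:ex}.

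\begin{corollary}
Let $1<\gamma<3$, and let $W_0$ be any initial state of finite mass and energy. Then \eqref{FP}, with $m=(\gamma+1)/(3-\gamma)$ and $f_0^\e=\min(M_{W_0},1/\e)$, has global weak solutions. A subsequence converges strongly to the Maxwellian of a global entropy solution of \eqref{Euler} with datum $W_0$, whose total energy does not exceed that of $W_0$.
\end{corollary}

\begin{remark}
We do not claim uniqueness of the limit, a rate of convergence, or a sign for the production of convex entropies other than the energy. The proof uses both the one-dimensional setting and the homogeneity of $L$.
\end{remark}

The function $f^\e(\e t,\e x,v)$ is a weak solution with $\e=1$ and energy at most $E_0/\e$. In the original variables, Proposition \ref{prop:prod} and Lemma \ref{lem:e} therefore give, for $S\in\mathcal S$,
\begin{equation}\label{key}
\dive(\eta_S,q_S)(W^\e)=p^\e+\dive\mathbf r^\e,\qquad \|p^\e\|_{L^1}\ls E_0\|S''\|_\infty,\qquad \|\mathbf r^\e\|_{L^1((0,T)\times\R)}\le C_{S,T}E_0\sqrt\e .
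\end{equation}
We also have $\int D^\e\,dz\le\e E_0$. In particular, the integral of $(\rho^\e)^\gamma$ over the bad set is $O(\e)$. From now on, constants may depend on $E_0$.

\subsection{Higher integrability}

We drop the index $\e$ in this subsection. Since $\int J\,dv=0$,
\begin{equation}\label{cons}
\pa_t\rho+\pa_x(\rho u)=0,\qquad \pa_t(\rho u)+\pa_x\int v^2f\,dv=0 .
\end{equation}
We use Bony's functional \cite{Bon87}, $\int\rho u(x)\int_{-\infty}^x\rho\,dy\,dx$, which is bounded by $CE_0^2$. Its derivative is formally
\[
\int\Big(\rho\int v^2f\,dv-(\rho u)^2\Big)dx=\int\rho\int(v-u)^2f\,dv\,dx.
\]
Applying this computation to the mollification of \eqref{cons} in $x$, and then Fatou's lemma, we bound the time integral of the right-hand side. At good points $f\ls c^{n-3}$, which forces $\int(v-u)^2f\,dv\gtrsim c^n$. Hence
\begin{equation}\label{rho}
\int_{\rm good}\rho^{\gamma+1}\,dz\le C .
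\end{equation}

For the velocity we truncate the entropy generated by $v|v|$, which was used in \cite{LPT94,CP10}. Let $K\ge2$, $S'=\min(|v|,K)$ and $S(0)=0$. Then $|S''|\le1$, $|\eta_S|\ls\eta^*$, and
\begin{align*}
q_S&=\rho\langle\xi S(\xi)\rangle-(1-\theta)\rho\big\langle(\xi-u)(S(\xi)-S(u))\big\rangle\\
&\ge C^{-1}\rho u^2\min(|u|,K)-Cc^n\min(c,K).
\end{align*}
The last term is $O(\rho^\gamma+\rho^{\gamma+1})$ at good points and $O(KD)$ at bad points. We test \eqref{key} with $a(t)\arctan x$, where $a$ is compactly supported in $(0,\infty)$, $0\le a\le e^{-t}$, $a=e^{-t}$ on $[1/K,K]$ and $\|a'\|_{L^1}\le2$. This is allowed because $\eta_S$ and $q_S$ are integrable on bounded time intervals. We find
\[
\int_{1/K}^K\int\frac{e^{-t}}{1+x^2}\,\rho u^2\min(|u|,K)\,dxdt\le C+C_K\sqrt\e,
\]
with $C$ independent of $K$. Choosing $K_\e\to\infty$ slowly enough, we conclude that
\begin{equation}\label{u3}
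\rho u^2\min(|u|,K_\e)\,\one_{\{1/K_\e<t<K_\e\}}\quad\text{is bounded in }L^1_{\rm loc}.
\end{equation}

\subsection{Convergence of macroscopic quantities}

Let $\overline W^\e=W^\e$ at the good points where $1/K_\e<t<K_\e$ and $|u^\e|\le K_\e$, and let $\overline W^\e=0$ elsewhere. The energy bound and the estimate on the bad set show that this changes $\rho^\e$ and $\rho^\e u^\e$ by $o(1)$ in $L^1_{\rm loc}$. By \eqref{rho} and \eqref{u3}, $\overline W^\e$ satisfies the integrability assumption of Theorem \ref{thm:CP}.

Let $S\in C_c^2(\R)$. Then $|\eta_S|+|q_S|\le C_S\rho$ by \cite[Lemma 2.1]{CP10}. Hence $\mathbf V^\e=(\eta_S,q_S)(\overline W^\e)$ is bounded in $L^{\gamma+1}$. Take $a\in C_c^\infty((0,\infty)\times\R)$. By \eqref{key}, $\dive(a\mathbf V^\e)$ is the sum of a bounded sequence in $L^1$ and the divergence of a sequence tending to zero in $L^1$.

We argue as in Murat's lemma, and consider $(1-\Delta_z)^{-1/2}\dive(a\mathbf V^\e)$. The part coming from the first summand is precompact in $L^1_{\rm loc}(\R^2)$. The part coming from the second tends to zero in measure, by the weak $(1,1)$ estimate for singular integrals. Their sum is bounded in $L^{\gamma+1}(\R^2)$, with $\gamma+1>2$, and it decays exponentially at infinity, uniformly in $\e$. It is therefore precompact in $L^2(\R^2)$. So $\dive\mathbf V^\e$ is precompact in $H^{-1}_{\rm loc}((0,\infty)\times\R)$.

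By Theorem \ref{thm:CP}, $(\rho^\e,\rho^\e u^\e)$ converges almost everywhere along a subsequence. By the energy bound, the limit has the form $(\rho,\rho u)$, where we set $u=0$ at vacuum. Fatou's lemma gives $\rho^{\gamma+1}+\rho|u|^3\in L^1_{\rm loc}$ and the bound on the total energy.

By \eqref{rho} and the estimate on the bad set, $\rho^\e\to\rho$ in $L^\gamma_{\rm loc}$. For $K\le K_\e$,
\[
\rho^\e(u^\e)^2\le K^2\rho^\e+K^{-1}\rho^\e(u^\e)^2\min(|u^\e|,K_\e).
\]
The times $t<1/K_\e$ contribute $o(1)$ to the integral of the left-hand side. So \eqref{u3} shows that $\rho^\e(u^\e)^2$ is locally equi-integrable, and that it tends to zero in $L^1_{\rm loc}$ on $\{\rho=0\}$. It follows that $\sqrt{\rho^\e}u^\e\to\sqrt\rho\,u$ in $L^2_{\rm loc}$.

By Lemma \ref{lem:point},
\[
\int\Big(\big((v-u^\e)^2+(c^\e)^2\big)|f^\e-M_{W^\e}|+|f^\e-M_{W^\e}|^m\Big)dv\ls D^\e+\sqrt{(c^\e)^nD^\e}\to0\quad\text{in }L^1_{\rm loc}.
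\]
Thus the integral in (1) tends to zero locally in measure on $\{\rho>0\}$. It is bounded by
\[
C\big(\rho^\e+\eta^*(W^\e)+D^\e+\rho+\eta^*(W)\big).
\]
This bound converges in $L^1_{\rm loc}$, and its limit vanishes on $\{\rho=0\}$. This proves (1). Passing to the limit in \eqref{cons} gives (2). For $S\in\mathcal S$ we have $|\eta_S|+|q_S|\le C_S(\rho+\eta^*)$. So these pairs converge in $L^1_{\rm loc}$, and \eqref{key} gives (4).

\subsection{The local energy inequality}

Let $0\le a\in C_c^\infty((0,\infty)\times\R)$. We apply Proposition \ref{prop:sign} to the rescaled solutions and average over $R=2,\dots,2^N$. In the original variables, each $\bY_R$ is $O(\e)$ in $L^1$. The Cauchy--Schwarz inequality gives, in the limit $\e\to0$,
\[
-\frac1N\sum_{k=1}^N\int\nabla a\cdot(\eta_{S_{2^k}},q_{S_{2^k}})(W)\,dz\le\frac{C\|a\|_\infty}{\sqrt N}.
\]
We have $0\le S_R\le v^2/2$, $S_R\to v^2/2$ and $\rho(1+|W|^3)\in L^1_{\rm loc}$. By dominated convergence, $(\eta_{S_R},q_{S_R})(W)\to(\eta^*,q^*)(W)$ in $L^1_{\rm loc}$. Letting $N\to\infty$ proves (3), and completes the proof of Theorem \ref{thm:main}. \qed

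\appendix

\section{Existence of weak solutions}\label{app}

We prove Proposition \ref{prop:ex}. By scaling we take $\e=1$.

\emph{Step 1: approximation.} Let $0\le f_{0,\delta}\in C_c^\infty$ be uniformly bounded and converge to $f_0$ in $L^1((1+v^2)dxdv)$. Define $L_\delta$, $\Gamma_\delta$ and $H_\delta$ from $\psi_\delta(s)=\psi(s+\delta)$, in the same way as $L$, $\Gamma$ and $H$ are obtained from $\psi$. Let $\sigma_\delta$ be an even nonnegative mollifier in $x$. We solve
\begin{equation}\label{approx}
\sT f=\pa_v\big(\pa_vL_\delta(f)+(v-U)f\big)+\delta\Delta_{x,v}f,\qquad U=\sigma_\delta*\tilde u,\qquad \tilde u=\frac{\sigma_\delta*(\rho_fu_f)}{\delta+\sigma_\delta*\rho_f}.
\end{equation}

First let $U$ be given, with bounded $x$-derivatives of all orders. The change of variables $(x,v)\mapsto(x+v,e^tv)$ removes the unbounded coefficients. The theory of uniformly parabolic equations \cite{LSU68} gives a unique classical solution, rapidly decreasing at infinity, with $0\le f\le e^t\|f_{0,\delta}\|_\infty$.

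Kato's inequality, applied to differences of translates, bounds $\nabla_{x,v}f$ in the space $L^1_w=L^1(\sqrt{1+v^2}\,dxdv)$. Applied to two solutions, it gives
\[
\frac d{dt}\|f_1-f_2\|_{L^1_w}\le C\big(\|f_1-f_2\|_{L^1_w}+\|U_1-U_2\|_\infty\big).
\]
The map $f\mapsto U$ is locally Lipschitz from the nonnegative functions of $L^1_w$ to $W^{k,\infty}$, for every $k$. The contraction principle thus gives a solution of \eqref{approx}, which continues as long as its $L^1_w$ norm is bounded.

Mass is conserved. With $j_\delta=\pa_v\Gamma_\delta(f)+(v-U)\sqrt f$, we have
\[
\frac d{dt}\iint H_\delta(f)+\iint j_\delta^2\le\delta\iint f-\int\rho_f\,U(u_f-U)\,dx .
\]
Jensen's inequality gives
\[
\int\rho_fu_fU=\int\tilde u\,\sigma_\delta*(\rho_fu_f)\ge\int\tilde u^2\,\sigma_\delta*\rho_f\ge\int\rho_fU^2 .
\]
So the last term of the energy balance can be dropped, and $\int\rho_fU^2\le\int\rho_fu_f^2$. In particular the solution $f_\delta$ is global.

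\emph{Step 2: compactness.} On bounded time intervals, $\pa_v\Gamma_\delta(f_\delta)$ and $U_\delta\sqrt{f_\delta}$ are bounded in $L^2$. Testing \eqref{approx} with $f_\delta$ shows that $\sqrt\delta\,\nabla_{x,v}f_\delta$ is bounded in $L^2$ too. Thus $\sT f_\delta$ is the $v$-derivative of a bounded sequence in $L^2$, plus the $x$-derivative of a sequence tending to zero in $L^2$. Under these conditions, the averaging lemma of \cite{PS98} states that the averages of $f_\delta$ against test functions of $v$ are precompact in $L^2_{\rm loc}$.

The function $\Gamma$ is strictly increasing, and $\Gamma_\delta\to\Gamma$ locally uniformly. So the bound on $\pa_v\Gamma_\delta(f_\delta)$ controls the translates of $f_\delta$ in $v$. Along a subsequence, it follows that $f_\delta\to f$ almost everywhere. By the energy bound, the densities and momenta converge in $L^1_{\rm loc}$.

Let $G$ be continuous with $|G(s)|\le Cs$, and let $a$ be a test function. Then
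\[
\int a\,U_\delta G(f_\delta)\,dzdv=\int\tilde u_\delta\ \sigma_\delta*\Big(\int aG(f_\delta)\,dv\Big)dz .
\]
The last integrand converges in measure on $\{\rho_f>0\}$. It is dominated by $C|\sigma_\delta*(\rho_{f_\delta}u_{f_\delta})|$, which converges in $L^1_{\rm loc}$ to a function vanishing at vacuum. Hence $U_\delta G(f_\delta)\rightharpoonup u_fG(f)$. In particular, the weak limit of $j_\delta$ equals $j$ on $\{f>0\}$, while $j=0$ almost everywhere on $\{f=0\}$. Conditions (1) and (2) of Definition \ref{def:sol} follow.

\emph{Step 3: the chain rule.} Let $b$ be smooth and convex, with $b=0$ on $[0,1]$ and $b(s)=s-2$ for $s\ge3$. For $r>0$ put
\[
w_r=r\,b(f/r),\qquad J_r=b'(f/r)\,\pa_vL(f)+(v-u_f)w_r .
\]
Passing to the limit in the equation for $r\,b(f_\delta/r)$ and using convexity, we get
\[
\nu_r:=\sT w_r-\pa_vJ_r\le f\,b'(f/r)-w_r\le2r .
\]
As $r\to0$, $w_r\to f$ uniformly and $J_r\to J$ in $L^2_{\rm loc}$. So the nonnegative measures $2r-\nu_r$ tend to zero in distributions. Consequently $\nu_r\to0$ locally in total variation.

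For fixed $r$ we have $\pa_vw_r\in L^2_{\rm loc}$. We mollify in $(t,x)$, and at a much smaller scale in $v$, so that the commutator with $\sT$ tends to zero. For $B\in C^2$ with bounded derivative, this gives
\[
\big|\sT B(w_r)-\pa_v\big(B'(w_r)J_r\big)+B''(w_r)\,\pa_vw_r\,J_r\big|\le\|B'\|_\infty|\nu_r| .
\]
Suppose that $B$ vanishes near $0$. For small $r$ we then have $w_r=f-2r$ wherever $B''(w_r)\neq0$. Letting $r\to0$ proves condition (3) when $\vartheta$ vanishes near $0$. The general case follows by dominated convergence, since $j=0$ almost everywhere on $\{f=0\}$. \qed

\end{document}
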